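# MIMO Gaussian Broadcast Channels with Trusted and Untrusted Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multiple-input multiple-output (MIMO) Gaussian broadcast channel (BC) with two classes of receivers. The untrusted receivers get a common message and individual messages. Each trusted receiver gets a confidential message that must stay hidden from the untrusted receivers, even if they pool their outputs. We determine the secrecy-capacity region for two untrusted receivers and any number of trusted ones, with arbitrary channel matrices. Layered Gaussian dirty-paper coding (DPC) attains it, whether the individual messages of the untrusted receivers are private or confidential. The number two is sharp. For every $L$, we construct a channel with three untrusted receivers and one trusted receiver on which the same scheme is strictly suboptimal when applied to $L$ channel uses at a time, even with time-sharing and power control. The converse rests on an extremal inequality under a minimum mean-square error (MMSE) constraint. The counterexample embeds a Kochen–Specker set in the channel.

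## I. Introduction

A base station often serves users with different levels of clearance. For example, subscribers of a public service may share the downlink with the terminals of an emergency network. The subscribers are entitled to their own data, but they may combine their observations to read the traffic meant for the terminals. We model this by a MIMO Gaussian BC with $u$ *untrusted* and $p$ *trusted* receivers. The eavesdroppers are then customers of the same transmitter, and each confidential signal interferes with their service.

For two receivers the theory is well developed. The cases of two private messages [1], two confidential messages [2], and common and confidential messages [3]–[5] were solved by channel enhancement. Geng and Nair [6] treated common and private messages by a doubling argument. Goldfeld and Permuter [7] extended that method to one private and one confidential message, with or without a common message, which completed the list of two-receiver cases.

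For more receivers and arbitrary channel matrices, the main exact results are the private-message region [1] and the region with an external eavesdropper that has no message of its own [8]. Results on layered secrecy [9] and multilevel channels [10] assume degradedness. With both public and confidential messages, [11] gives inner and outer bounds that match only in part. Against several non-colluding eavesdroppers, structured inputs improve on the known Gaussian schemes [12].

We ask how far the optimality of Gaussian DPC extends when many receivers are present and some of them eavesdrop. The answer depends on the number of untrusted receivers (Table I).

**Table I. Summary of results**

| Untrusted receivers and their messages | Trusted receivers | Result |
|---|---|---|
| Any number; private | None | [1] |
| Two; common and two private | None | [6] |
| Two; common and two confidential | None | [4], [5] |
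| Two; common, one private, one confidential | None | [7] |
| An eavesdropper with no message | Any number | [8] |
| Two; any of the above message sets | Any number | Theorem 1: capacity region |
| Three; private | One | Theorem 2: no fixed-letter version of the formula is tight |

The converse summarizes a code by one matrix $Q$, read off from the adversary's MMSE in estimating the input. The trusted receivers can do no better than with input covariance $Q$. Two untrusted receivers can do no better than with additional independent Gaussian noise of covariance $Q$. Choosing a covariance through an MMSE or Fisher information matrix is an idea of [8], [13]. The difficulty here is that the MMSE constraint only controls channels weaker than the adversary's, and an enhanced channel need not be one of them. We show instead that the constraint survives the doubling argument of [6].

With three untrusted receivers, the best way to divide a low-power signal can encode the packing of projections subject to orthogonality constraints. Such packings can improve with the dimension, here the number of channel uses coded jointly. Projective packings were introduced in [14], and Kochen–Specker sets [15] were used for entanglement-assisted communication in [16]. Our channel is classical and uses no entanglement. The effect also differs from the recently proved suboptimality of Marton's inner bound [17], since it occurs entirely within Gaussian signaling.

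**Organization.** Section II defines the problem and Section III states the results. Section IV presents two extremal inequalities, which Section V uses to prove the results. The inequalities themselves are proved in Section VI, and Section VII concludes.

## II. Notation and Preliminaries

### A. Notation

Logarithms are natural, $|\cdot|$ is the determinant, and $\preceq$ is the positive semi-definite (PSD) order. Let $K\succeq0$. A symmetric matrix $A$ is *$K$-admissible* if $I+K^{1/2}AK^{1/2}\succ0$, which always holds when $A\succeq0$. For such $A$, set

$$f(K,A)=\tfrac12\log|I+KA|,\qquad \Gamma_K(A)=A(I+KA)^{-1}=2\nabla_Kf(K,A).$$

For $A\succeq0$, write $Y_A=A^{1/2}X+N$, where $N$ is fresh standard Gaussian noise. For an input $X^n$ and a random variable $U$ with values in a standard Borel space, define

$$F(A|U)=\tfrac1nI(X^n;Y_A^n|U),\qquad \mathsf M(U)=\tfrac1n\sum_{i=1}^n\mathbb E\,\mathrm{Cov}(X_i|U).$$

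Variables $U_1,U_2,\dots$ are *nested* if each is a function of the next. We use two standard facts.

- **(P1)** $Y_{A+A'}$ is statistically equivalent to the pair $(Y_A,Y_{A'})$ with independent noises.
- **(P2)** $F(A|U)\le f(\mathsf M(U),A)\le\frac12\mathrm{tr}(A\,\mathsf M(U))$.

### B. Problem Definition

The input is $X\in\mathbb R^t$. The untrusted receivers are $\mathcal U=\{1,\dots,u\}$ and the trusted ones are $\mathcal T=\{u+1,\dots,u+p\}$. At each channel use, receiver $k$ and an adversary observe

$$Y_k=G_kX+N_k,\qquad Z=G_ZX+N_Z,$$

with standard Gaussian noises that are independent across time. Only the Gram matrices $A_k=G_k^\top G_k$ and $B=G_Z^\top G_Z$ matter. We assume

$$A_k\preceq B,\qquad k\in\mathcal U.\tag{1}$$

The main example is the coalition $Z=(Y_k)_{k\in\mathcal U}$ with independent noises, for which $B=\sum_{k\in\mathcal U}A_k$. The adversary may also have antennas of its own. No other relation among the matrices is assumed. The input satisfies

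$$\tfrac1n\sum_{i=1}^n\mathbb E[X_iX_i^\top]\preceq S.\tag{2}$$

The messages are independent and uniform, and the encoder may randomize. Every untrusted receiver decodes the common message $M_0$, and every receiver $k$ decodes $M_k$, with vanishing error probability. We require

$$\tfrac1nI(M_{\mathcal T};Z^n)\to0.$$

When $u=2$, each of $M_1,M_2$ may also be declared confidential. We then set $s_k=1$ and require $\frac1nI(M_k;Y_{3-k}^n)\to0$. Otherwise the message is private and $s_k=0$. The secrecy-capacity region $\mathcal C(S)$ is the closure of the set of achievable rate tuples.

**Remark 1 (Secrecy Metric).** The converse uses the normalized leakages above, while our codes make the unnormalized leakages vanish. The results therefore hold for both weak and strong secrecy.

## III. Secrecy-Capacity Results

### A. Two Untrusted Receivers

We first define the Gaussian region for any $u$ and $p$. Let

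$$g_k(K)=\begin{cases}f(K,A_k)-f(K,B),&k\in\mathcal T,\\ f(K,A_k)-f(K,A_{3-k}),&k\in\mathcal U,\ s_k=1,\\ f(K,A_k),&k\in\mathcal U,\ s_k=0.\end{cases}$$

Fix $0\preceq Q\preceq S$. An ordering $k_1,\dots,k_u$ of $\mathcal U$ and a chain $S\succeq K_0\succeq\dots\succeq K_u\succeq Q$ define a vector with entries

$$r_{0k}=f(S,A_k)-f(K_0,A_k)\ \ (k\in\mathcal U),\qquad r_{k_l}=\big[g_{k_l}(K_{l-1})-g_{k_l}(K_l)\big]^+ .\tag{3}$$

Let $\mathcal A(Q)$ be the set of nonnegative tuples with $R_0\le\min_k\bar r_{0k}$ and $R_k\le\bar r_k$, $k\in\mathcal U$, for some convex combination $\bar r$ of these vectors.

Similarly, an ordering $k_1,\dots,k_p$ of $\mathcal T$ and a chain $Q\succeq Q_0\succeq\dots\succeq Q_p=0$ define

$$r_{k_l}=\big[g_{k_l}(Q_{l-1})-g_{k_l}(Q_l)\big]^+ .\tag{4}$$

Let $\mathcal B(Q)$ be the set of nonnegative tuples $(R_k)_{k\in\mathcal T}$ dominated by a convex combination of these vectors. Finally, set

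$$\mathcal G(S)=\bigcup_{0\preceq Q\preceq S}\mathcal A(Q)\times\mathcal B(Q).$$

By Carathéodory's theorem and compactness, membership in $\mathcal G(S)$ is preserved under joint limits of the rates, the Gram matrices and $S$.

**Bound 1 (Inner Bound).** *For all $u$ and $p$, $\mathcal G(S)\subseteq\mathcal C(S)$.*

The proof, in Appendix A, combines DPC with random binning.

**Theorem 1 (Secrecy-Capacity with Two Untrusted Receivers).** *Let $u=2$. For every $p$, every $s_1,s_2\in\{0,1\}$, every $S\succeq0$ and all channel matrices satisfying (1),*

$$\mathcal C(S)=\mathcal G(S).$$

Theorem 1 is proved in Section V-A. Fewer untrusted receivers are covered by setting the appropriate gains and rates to zero.

**Remark 2 (Interpretation).** The set $\mathcal B(Q)$ is the region of [8] under the covariance constraint $Q$. The set $\mathcal A(Q)$ is the two-receiver capacity region when the input covariance is limited to $S-Q$ and independent $\mathcal N(0,Q)$ noise is added to the input. Thus the trusted signals can be encoded last for every choice of priorities. The untrusted receivers gain nothing from precoding against those signals or from any structure in them.

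**Remark 3 (Relation to Earlier Regions).** Taking $p=0$ recovers the two-receiver regions of [2]–[7], and taking $R_0=R_1=R_2=0$ recovers [8]. The new content is the exact tradeoff between the two classes.

Applying the converse to each code with its own average covariance gives the following.

**Corollary 1 (Total Power Constraint).** *For $u=2$ and the constraint $\frac1n\sum_i\mathbb E\|X_i\|^2\le P$, the secrecy-capacity region is $\bigcup_{\mathrm{tr}S\le P}\mathcal G(S)$.*

### B. Three Untrusted Receivers

Viewing $L$ channel uses as one gives a channel with Gram matrices $A_k\otimes I_L$ and $B\otimes I_L$. For a covariance $\Sigma$ of this channel, let $\bar\Sigma$ be the average of its $L$ per-use covariances. Let $\mathcal G_L(S)$ be the closure of the set of tuples $\frac1L\sum_\tau\theta_\tau R^{(\tau)}$ such that:

- $(\theta_\tau)$ is a probability vector;
- $R^{(\tau)}$ lies in the region $\mathcal G(\Sigma_\tau)$ of the extended channel;
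- $\sum_\tau\theta_\tau\bar\Sigma_\tau\preceq S$.

This allows arbitrary Gaussian correlation across $L$ uses, together with time-sharing and power control. By Bound 1, $\mathcal G(S)\subseteq\mathcal G_L(S)\subseteq\mathcal C(S)$.

**Theorem 2 (Failure with Three Untrusted Receivers).** *For every $L\ge1$ there are a channel with $u=3$, $p=1$ and $Z=(Y_1,Y_2,Y_3)$, and a matrix $S\succ0$, such that $\mathcal G_{L+2}(S)$ contains a tuple with $R_0=0$ that is not in $\mathcal G_L(S)$. In particular, $\mathcal G_L(S)\ne\mathcal C(S)$. The same holds under a total power constraint.*

Theorem 2 is proved in Section V-B. Adding receivers with zero gain yields the following dichotomy.

**Corollary 2 (Sharp Threshold).** *Fix $p\ge1$ and let $R_0=0$. Then $\mathcal G(S)$ is the secrecy-capacity region of every channel with $u$ untrusted receivers if and only if $u\le2$.*

**Remark 4 (Other Encoding Orders).** Other jointly Gaussian auxiliaries do not repair the formula. Suppose that $(R_1,R_2,R_3)$ lies in Marton's region for $U=(U_1,U_2,U_3)$, and that $R_4\le I(U_4;Y_4)-I(U_4;U,Z)$. Put $Q=\mathrm{Cov}(X|U)$. Then $X-\mathbb E[X|U]$ acts as independent noise of covariance $Q$, so $(0,R_1,R_2,R_3)\in\mathcal A(Q)$ by [1]. Also $R_4\le I(U_4;Y_4|U)-I(U_4;Z|U)$, so $R_4\in\mathcal B(Q)$ by [8].

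## IV. Optimality of Gaussian Inputs under an MMSE Constraint

Throughout this section, $B\succ0$ and $X^n$ satisfies (2). The MMSE matrix of an $\mathcal N(0,K)$ input observed through $Y_B$ is

$$e(K)=(I+KB)^{-1}K=B^{-1}-B^{-1}(K+B^{-1})^{-1}B^{-1}.$$

The map $e$ is an order isomorphism from the PSD cone onto $\{\Xi:0\preceq\Xi\prec B^{-1}\}$. Moreover,

$$f(K,A)-f(K,B)=f\big(e(K),A-B\big).\tag{5}$$

### A. Two Receivers Weaker than the Adversary

**Proposition 1 (Gaussian Maximizer).** *Let $0\prec A_1,A_2\preceq B$ and $0\preceq Q\preceq S$. Let $U_1,\dots,U_m$ be nested, with*

$$\mathsf M(U_m,Y_B^n)\succeq e(Q).\tag{6}$$

*If $a_l+b_l\le0$ for every $l$, then*

$$\sum_{l=1}^m\big[a_lF(A_1|U_l)+b_lF(A_2|U_l)\big]\le\max_{S\succeq K_1\succeq\dots\succeq K_m\succeq Q}\ \sum_{l=1}^m\big[a_lf(K_l,A_1)+b_lf(K_l,A_2)\big].\tag{7}$$

The case $Q=0$ is the type of inequality proved in [6], [7]. The point of the proposition is that (6) forces the entire Gaussian chain to stay above $Q$.

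### B. Any Number of Trusted Receivers

**Proposition 2 (Enhancement after Conditioning).** *Let $Q\succ0$, let $k_1,\dots,k_p$ order $\mathcal T$, and let $\nu_1\ge\dots\ge\nu_p>0$. There are matrices $\tilde\Delta_l\succeq0$ with $B+\tilde\Delta_l\succeq A_{k_l}$ such that all nested $U_0,\dots,U_p$ with $\mathsf M(U_0)\preceq e(Q)$ satisfy*

$$\sum_{l=1}^p\nu_l\big[F(\tilde\Delta_l|U_{l-1})-F(\tilde\Delta_l|U_l)\big]\le\max_{Q\succeq Q_0\succeq\dots\succeq Q_p=0}\ \sum_{l=1}^p\nu_l\big[g_{k_l}(Q_{l-1})-g_{k_l}(Q_l)\big].\tag{8}$$

This is the converse of [8], with an MMSE bound in place of the covariance constraint. Our proof applies the enhancement of [1] to the possibly indefinite matrices $A_k-B$.

## V. Proofs of Secrecy-Capacity Results

### A. Proof of Theorem 1

By Bound 1, only the converse remains. Take a sequence of reliable and secure codes.

Fix $\rho>0$ and add $\rho I$ to each of $A_1,A_2,B$. This preserves (1) and decodability. By (P1) and (P2), it raises each normalized leakage by at most $\frac\rho2\mathrm{tr}S$. We work with the perturbed channel, whose matrices $A_1,A_2,B$ are positive definite. Below, $\epsilon$ bounds all sums of normalized leakages and Fano terms that occur. It tends to zero as $n\to\infty$ and then $\rho\to0$.

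Let $V=(M_0,M_1,M_2)$. Linear estimation gives $\mathsf M(V,Z^n)\preceq e(S)$. Hence there is a unique $Q$ with

$$0\preceq Q\preceq S,\qquad \mathsf M(V,Z^n)=e(Q).\tag{9}$$

*1) Untrusted receivers.* Fix weights $\lambda_1,\lambda_2,\mu_1,\mu_2\ge0$ and put $w_k=\mu_k(1-s_k)$. Label $\{i,j\}=\{1,2\}$ so that $w_i\ge w_j$. Set

$$U_0=M_0,\quad U_1=(M_0,M_i),\quad U_2=V,\qquad \Phi_k(U)=F(A_k|U)-s_kF(A_{3-k}|U).$$

Then

$$\begin{aligned}R_0-\epsilon&\le f(S,A_k)-F(A_k|U_0),\qquad k=1,2,\\ R_i-\epsilon&\le\Phi_i(U_0)-\Phi_i(U_1),\\ R_j-\epsilon&\le\Phi_j(U_1)-\Phi_j(U_2).\end{aligned}\tag{10}$$

These follow from Fano's inequality and (P2). When $s_j=1$, the last line also uses

$$I(M_j;Y_i^n|M_0,M_i)\le I(M_j;Y_i^n)+H(M_0,M_i|Y_i^n).$$

The case $s_i=1$ is analogous.

Add the inequalities in (10) with weights $\lambda_1,\lambda_2,\mu_i,\mu_j$. The coefficients of $F(A_1|U_l)$ and $F(A_2|U_l)$ sum to

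$$w_i-\lambda_1-\lambda_2,\qquad w_j-w_i,\qquad -w_j$$

for $l=0,1,2$, respectively. If $\lambda_1+\lambda_2\ge w_i$, then all three are nonpositive. By (9), Proposition 1 applies and gives

$$(\lambda_1+\lambda_2)(R_0-\epsilon)+\sum_{k=1}^2\mu_k(R_k-\epsilon)\le\max\ \sum_{k=1}^2(\lambda_kr_{0k}+\mu_kr_k),\tag{11}$$

where the maximum is over the vectors (3).

If instead $\lambda_1+\lambda_2<w_i$, then $s_i=0$, and Fano's inequality gives

$$(\lambda_1+\lambda_2)(R_0-\epsilon)+\mu_i(R_i-\epsilon)\le\mu_i(R_0+R_i-\epsilon)\le\mu_i\big[f(S,A_i)-F(A_i|U_1)\big].$$

Combine this with the last line of (10) and apply Proposition 1 to $U_1,U_2$. This gives (11) again, through a chain with $K_0=S$.

Thus (11) holds for all nonnegative weights. By the separating hyperplane theorem in $\mathbb R^4$, a convex combination of the vectors (3) dominates $(R_0-\epsilon,R_0-\epsilon,R_1-\epsilon,R_2-\epsilon)$. Therefore $\big([R_k-\epsilon]^+\big)_{k=0}^2\in\mathcal A(Q)$.

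*2) Trusted receivers.* Fix positive weights on $\mathcal T$ and order the receivers so that $\nu_1\ge\dots\ge\nu_p$. For $\gamma>0$, take $\tilde\Delta_l$ from Proposition 2 with $Q+\gamma I$ in place of $Q$. Now set $U_0=(V,Z^n)$ and $U_l=(U_{l-1},M_{k_l})$. We have

$$\begin{aligned}nR_{k_l}&\overset{(a)}\le H(M_{k_l}|U_{l-1})+I(M_{\mathcal T};Z^n)+H(V|Z^n)\\ &\overset{(b)}\le I(M_{k_l};Y^n_{\tilde\Delta_l}|U_{l-1})+n\epsilon\\ &=n\big[F(\tilde\Delta_l|U_{l-1})-F(\tilde\Delta_l|U_l)\big]+n\epsilon,\end{aligned}$$

where:

(a) uses the independence of the messages;

(b) uses secrecy and two applications of Fano's inequality. By (1), $V$ is decodable from $Z^n$. By (P1) and $B+\tilde\Delta_l\succeq A_{k_l}$, the message $M_{k_l}$ is decodable from $(Z^n,Y^n_{\tilde\Delta_l})$.

By (9), $\mathsf M(U_0)\preceq e(Q+\gamma I)$, so (8) applies. Let $\gamma\to0$, using compactness of the set of chains. Then $\sum_l\nu_l(R_{k_l}-\epsilon)$ is at most the largest weighted sum of a vector (4). By separation, $([R_k-\epsilon]^+)_{k\in\mathcal T}\in\mathcal B(Q)$.

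Both parts use the same $Q$, so the reduced rate tuple lies in the region $\mathcal G(S)$ of the perturbed channel. Letting $n\to\infty$ and then $\rho\to0$ completes the proof. ∎

### B. Proof of Theorem 2

Put $N=L+2$. The construction starts from the following lemma, proved in Appendix B.

**Lemma 1 (Packing Gap).** *There are an integer $m$, an $m\times m$ matrix $\Theta\succ0$, and constants $\eta\in(0,1)$ and $c>0$ with the following property. Let $\mathcal D_d$ be the set of block-diagonal matrices $D=D_1\oplus\dots\oplus D_m$ with $d\times d$ blocks and $0\preceq D\preceq\Theta^{-1}\otimes I_d$. Let $h(D)=\mathrm{tr}D^2-(1-\eta)\mathrm{tr}D$. Then*

$$\max_{D\in\mathcal D_L}h(D)<cL,\qquad h(D^\star)=cN\ \text{ for some }D^\star\in\mathcal D_N .$$

*1) The channel.* Let $t=2m$ and $T=\mathrm{diag}(\tau_1,\dots,\tau_m)$, where $\tau_i=i/(4m)$. Define

$$b_1=\binom1{1/3},\quad b_2=\binom10,\quad b_3=\binom1{-1/3},\quad E_k=b_k\otimes I_m,\quad C=\binom TI(I+T^2)^{-1/2}.$$

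Let $\Pi_1,\Pi_2,\Pi_3$ be the orthogonal projections onto the ranges of $E_1,E_2,E_3$. Since $C^\top C=I$, the matrix $\Pi_4=CC^\top$ is also a projection. For $\kappa\in(0,\frac1{10}]$ and $\delta=\frac15-\kappa$, set

$$\bar A_1=\Pi_1,\quad \bar A_2=\mathrm{diag}\big(I,\tfrac15I-\tfrac{12}5T^2\big),\quad \bar A_3=\Pi_3,\quad \bar B=\sum_{k=1}^3\bar A_k,\quad \bar A_4=\bar B+\delta\Pi_4 .$$

The channel has $A_k=\varepsilon\bar A_k$ and $B=\varepsilon\bar B$. We choose $\kappa$ and then $\varepsilon$ below.

For $k\le3$ we have $0\preceq\bar A_k\preceq I$, and the kernel of $I-\bar A_k$ is the range of $\Pi_k$. A direct calculation gives

$$\bar B=\mathrm{diag}\big(\tfrac{14}5I,\tfrac25I-\tfrac{12}5T^2\big),\qquad C^\top\bar BC=\tfrac25I.\tag{12}$$

Define the positive diagonal matrices

$$H_1=\tfrac12(9I+3T)(I+T^2)^{-1},\quad H_2=(9I-T^2)(I+T^2)^{-1},\quad H_3=\tfrac12(9I-3T)(I+T^2)^{-1},$$

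and the covariance constraint

$$S=\sum_{k=1}^3E_kH_k^{1/2}\Theta^{-1}H_k^{1/2}E_k^\top\succ0 .$$

*2) Configurations.* When $d$ uses are coded jointly, every matrix above is understood to be tensored with $I_d$. We write $S_d=S\otimes I_d$ where the distinction matters.

A *$d$-configuration* consists of PSD matrices $W_1,W_2,W_3,Q$ of size $td$ and an ordering of $\{1,2,3\}$. Put $\Sigma=Q+W_1+W_2+W_3$. Let $\Sigma_k$ be the sum of $Q$ and those $W_j$ with $j$ later than $k$. With $\nu=\big(1-\frac\varepsilon2\kappa(1-\eta)\big)/\delta$, the configuration attains the following value of $R_1+R_2+R_3+\nu R_4$ per $d$ uses:

$$J=\sum_{k=1}^3\big[f(\Sigma_k+W_k,A_k)-f(\Sigma_k,A_k)\big]+\nu\,g_4(Q).$$

Since $A_4\succeq B$, (5) shows that $g_4$ is nondecreasing. Hence, in the region $\mathcal G(\Sigma')$ of the extended channel, this weighted sum is at most the largest $J$ over configurations with $\Sigma\preceq\Sigma'$.

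Call a configuration *tight* if $W_k=\Pi_kW_k\Pi_k$ for all $k$ and $Q=\Pi_4Q\Pi_4$.

*Claim.* The matrices $Q$ that occur in tight configurations with $\Sigma=S_d$ are exactly the matrices $CDC^\top$ with $D\in\mathcal D_d$.

To prove this, write $W_k=E_kP_kE_k^\top$ and $Q=CDC^\top$ with $P_k,D\succeq0$. The upper-right $md\times md$ blocks of $S_d$ and of each $W_k$ are symmetric. So the corresponding block of $Q$, namely $T(I+T^2)^{-1/2}D(I+T^2)^{-1/2}$, is symmetric too. The $\tau_i$ are distinct, so $D$ is block-diagonal. For block-diagonal $D$, comparing blocks gives

$$CDC^\top=E_1H_1DE_1^\top-E_2H_2DE_2^\top+E_3H_3DE_3^\top .$$

The three matrices $b_kb_k^\top$ are linearly independent. Hence $\Sigma=S_d$ holds exactly when

$$P_k=H_k^{1/2}\big(\Theta^{-1}+(-1)^kD\big)H_k^{1/2},\qquad k=1,2,3.$$

These matrices are all PSD exactly when $D\preceq\Theta^{-1}$. This proves the claim.

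*3) Choice of $\kappa$.* With $\|\cdot\|_F$ denoting the Frobenius norm, define

$$\Omega=-\|\Sigma-S_d\|_F^2+\kappa\big[\mathrm{tr}Q^2-(1-\eta)\mathrm{tr}Q\big].$$

Let $\omega$ be the supremum of $\Omega$ over tight $L$-configurations. Taking $D=0$ in the claim shows that $\omega\ge0$.

Since $0\preceq Q\preceq\Sigma$, the inequality $\Omega\ge0$ implies $\|\Sigma-S_L\|_F^2\le\kappa\|\Sigma\|_F^2$. So the supremum is attained, and the maximizers stay bounded and satisfy $\Sigma\to S_L$ as $\kappa\to0$. By the claim and Lemma 1,

$$\limsup_{\kappa\to0}\ \omega/\kappa\le\max_{\mathcal D_L}h<cL .$$

Fix $\kappa$ with $\omega<\kappa cL$. The matrix $D^\star$ gives a tight $N$-configuration with $\Sigma=S_N$ and $\Omega=\kappa cN$.

*4) Low-power expansion.* Define

$$\mathcal L=J-\tfrac\varepsilon2\mathrm{tr}\Sigma+\tfrac{\varepsilon^2}2\mathrm{tr}(S_d\Sigma)-\tfrac{\varepsilon^2}4\mathrm{tr}S_d^2 .$$

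We use $f(K,\varepsilon A)=\frac\varepsilon2\mathrm{tr}(KA)-\frac{\varepsilon^2}4\mathrm{tr}[(KA)^2]+O(\varepsilon^3)$. Uniformly over bounded sets of configurations,

$$\mathcal L=-\tfrac\varepsilon2\Lambda+\tfrac{\varepsilon^2}4\Omega'+O(\varepsilon^3),\qquad \Lambda=\sum_{k=1}^3\mathrm{tr}\big[(I-\bar A_k)W_k\big]+\mathrm{tr}\big[(I-\Pi_4)Q\big].\tag{13}$$

Here $\Omega'$ is a polynomial in the configuration for each ordering. Also $\Lambda\ge0$, with equality exactly for tight configurations.

For a tight configuration we have $\Omega'=\Omega$. Indeed, $\bar A_kW_k=W_k$ gives

$$\mathrm{tr}\big[((\Sigma_k+W_k)\bar A_k)^2\big]-\mathrm{tr}\big[(\Sigma_k\bar A_k)^2\big]=\mathrm{tr}\big[(\Sigma_k+W_k)^2\big]-\mathrm{tr}\Sigma_k^2,$$

and these terms sum to $\mathrm{tr}\Sigma^2-\mathrm{tr}Q^2$. By (12),

$$\delta^{-1}\Big(\mathrm{tr}[(Q\bar A_4)^2]-\mathrm{tr}[(Q\bar B)^2]\Big)=(\tfrac45+\delta)\,\mathrm{tr}Q^2=(1-\kappa)\,\mathrm{tr}Q^2 .$$

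The $\varepsilon$-dependence of $\nu$ supplies the remaining term $-\kappa(1-\eta)\mathrm{tr}Q$.

*5) Large configurations do not help.* Let $\psi(K)=\frac\varepsilon2\mathrm{tr}K-f(K,\varepsilon I)$. This function is nondecreasing in $K$. The identity $y-\log(1+y)=\int_0^y\frac s{1+s}ds$ shows that

$$\psi(\delta K)\ge\delta^2\psi(K),\qquad \psi(\Sigma)\ge\frac{\varepsilon^2x^2}{4(1+\varepsilon x)},$$

where $x=\|\Sigma\|$ is the operator norm.

Each bracket in $J$ is nondecreasing in $A_k$, and $A_k\preceq\varepsilon I$. By (P1), $g_4(Q)\le f(Q,\varepsilon\delta I)$. Hence

$$J\le f(\Sigma,\varepsilon I)-f(Q,\varepsilon I)+\delta^{-1}f(Q,\varepsilon\delta I)\le\tfrac\varepsilon2\mathrm{tr}\Sigma-\delta\psi(\Sigma).$$

An $L$-configuration with $\mathcal L\ge0$ therefore satisfies $\delta x\le4mL\|S\|(1+\varepsilon x)$. This bounds $x$ uniformly for small $\varepsilon$. By (13), such configurations have $\Lambda=O(\varepsilon)$, so their limit points are tight. Consequently,

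$$\limsup_{\varepsilon\to0}\ \frac4{\varepsilon^2}\sup_{L\text{-configurations}}\mathcal L\ \le\ \omega<\kappa cL .$$

The $N$-configuration from Step 3 has a value $\mathcal L^\star$ with $4\mathcal L^\star/\varepsilon^2\to\kappa cN$. We may thus fix $\varepsilon$ so small that $\nu>0$, $\varepsilon S\prec I$, and

$$\tfrac1L\sup_{L\text{-configurations}}\mathcal L<\tfrac1N\mathcal L^\star .\tag{14}$$

*6) Conclusion.* Every $d$-configuration satisfies

$$\tfrac1dJ=\tfrac1d\mathcal L+\tfrac\varepsilon2\mathrm{tr}\big[(I-\varepsilon S)\bar\Sigma\big]+\tfrac{\varepsilon^2}4\mathrm{tr}S^2 .$$

The middle term is linear and nondecreasing in $\bar\Sigma$. So every tuple in $\mathcal G_L(S)$ obeys

$$R_1+R_2+R_3+\nu R_4\le\tfrac1L\sup\mathcal L+\tfrac\varepsilon2\mathrm{tr}S-\tfrac{\varepsilon^2}4\mathrm{tr}S^2 .$$

The $N$-configuration has $\bar\Sigma=S$, and by (14) it violates this bound.

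The bound used the input constraint only through the average of $\mathrm{tr}[(I-\varepsilon S)\bar\Sigma]$. In terms of the input $(I-\varepsilon S)^{1/2}X$, that is a total power constraint, which proves the last assertion. ∎

## VI. Proofs of the Extremal Inequalities

### A. Proof of Proposition 1

We adapt the doubling argument of [6]. As in [18], we work with approximate maximizers.

By lowering each $b_l$ slightly and then passing to the limit, we may assume $c_l=-(a_l+b_l)>0$. Call $(X^n,U_1,\dots,U_m)$ *feasible* if it satisfies the hypotheses. Denote the left side of (7) by $\Phi$, and let $v$ be its supremum over feasible tuples with $n=1$. This supremum is finite by (P2). Write $Y_1,Y_2,Z$ for $Y_{A_1},Y_{A_2},Y_B$.

*1) Single-letterization.* Let $W_i=(Y_1^{i-1},Y_{2,i+1}^n)$. The chain rule and the Csiszár sum identity give, for both $k=1$ and $k=2$,

$$I(X^n;Y_k^n|U_l)=\sum_iI(X_i;Y_{k,i}|U_l,W_i)+D_l,\qquad D_l=\sum_iI(Y_{2,i+1}^n;Y_{1,i}|U_l,Y_1^{i-1})\ge0 .$$

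Let $J$ be an independent uniform time index. The single-letter tuple with input $X_J$ and auxiliaries $(U_l,J,W_J)$ is feasible.

To check (6), note that $(Z_i,W_i)$ contains exactly one output from each time index. Since $A_1,A_2\preceq B$, this pair can be generated from $Z^n$ and independent noise. Hence

$$\mathbb E\,\mathrm{Cov}(X_i|U_m,W_i,Z_i)\succeq\mathbb E\,\mathrm{Cov}(X_i|U_m,Z^n).$$

It follows that every feasible tuple satisfies

$$\Phi\le v-\tfrac1n\sum_lc_lD_l.\tag{15}$$

It remains to show that $v$ is attained by a Gaussian chain as in (7).

*2) Doubling.* Take two independent copies $(X,U)$ and $(X',U')$ of a feasible single-letter tuple with value $\Phi$. Consider the two-letter input $X_\pm=(X\pm X')/\sqrt2$ with auxiliaries $(U_l,U_l')$. Its outputs are rotations of the original outputs. It therefore has the same value $\Phi$, the same average second moment and the same average MMSE matrix. By (15),

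$$\sum_lc_l\,I(Y_{1,+};Y_{2,-}|U_l,U_l')\le2(v-\Phi).\tag{16}$$

*3) Passing to a limit.* Choose feasible single-letter tuples, indexed by $r$, whose values tend to $v$. Let $P_l^{(r)}$ be the conditional law of $X$ given $U_l$, viewed as a random probability measure.

The set $\mathcal P_R$ of measures with second moment at most $R$ is weakly compact, and $\Pr(P_l^{(r)}\notin\mathcal P_R)\le\mathrm{tr}S/R$. Along a subsequence, each $P_l^{(r)}$ thus converges in distribution to a random measure $P_l$ that obeys the same bound.

For independent $X\sim P$ and $X'\sim P'$, define

$$d_{\xi,\zeta}(P,P')=\big|\mathbb Ee^{\mathrm i\xi^\top X_++\mathrm i\zeta^\top X_-}-\mathbb Ee^{\mathrm i\xi^\top X_+}\,\mathbb Ee^{\mathrm i\zeta^\top X_-}\big|.$$

This function is bounded and weakly continuous. As $A_1,A_2$ are invertible, $Y_{1,+}$ and $Y_{2,-}$ are equivalent to $X_+$ and $X_-$ plus independent Gaussian noises. The characteristic functions of these noises never vanish. Therefore (16) and Pinsker's inequality show that $\mathbb E\,d_{\xi,\zeta}$, evaluated on two independent copies of $P_l^{(r)}$, tends to zero.

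For two independent copies of $P_l$, it follows that almost surely $d_{\xi,\zeta}=0$ for all rational $\xi,\zeta$. Thus $X_+$ and $X_-$ are independent.

The Kac–Bernstein theorem states that independent random vectors whose sum and difference are independent are Gaussian with equal covariances (see [6]). By Fubini's theorem, $P_l$ is almost surely Gaussian with a nonrandom covariance $K_l$. Its mean plays no role below.

*4) Convergence of mutual informations.* Fix $A\succeq0$ and let $\iota(P)=I(X;Y_A)$ for $X\sim P$. This function is continuous on each $\mathcal P_R$. Indeed, the output density $q$ is at most 1 and is pointwise continuous in $P$. The bound

$$0\le-q(y)\log q(y)\le\|y\|q(y)+e^{-\|y\|/2}$$

controls the tails of the entropy integral uniformly on $\mathcal P_R$.

By Skorokhod's representation theorem we may assume $P_l^{(r)}\to P_l$ almost surely. The bounds on $\Pr(\,\cdot\notin\mathcal P_R)$ then give $\iota(P_l^{(r)})\to f(K_l,A)$ in probability. Since $\iota$ grows only logarithmically in the second moment, the sequence is uniformly integrable. Hence

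$$F(A|U_l)\to f(K_l,A)\qquad\text{for every }A\succeq0.$$

In particular, $v=\sum_l[a_lf(K_l,A_1)+b_lf(K_l,A_2)]$. Passing to the limit in $f(S,A)\ge F(A|U_1)\ge\dots\ge F(A|U_m)$ with rank-one $A$ gives $S\succeq K_1\succeq\dots\succeq K_m$.

*5) The MMSE constraint.* Let $N\sim\mathcal N(0,B^{-1})$ and $w\in\mathbb R^t$. For $X\sim P$, the MMSE of $w^\top X$ given $X+N$ is

$$\chi(P)=\inf_\varphi\ \mathbb E\big(w^\top N-\varphi(X+N)\big)^2,$$

where the infimum is over bounded continuous functions $\varphi$. As an infimum of weakly continuous functions, $\chi$ is upper semicontinuous. It is also bounded by $w^\top B^{-1}w$. By (6),

$$w^\top e(Q)w\le\limsup_r\mathbb E\chi(P_m^{(r)})\le\mathbb E\chi(P_m)=w^\top e(K_m)w .$$

So $K_m\succeq Q$. Together with (15), this proves (7). ∎

### B. Proof of Proposition 2

We use three facts.

**(i)** The map $\Gamma_K$ is an order isomorphism from the $K$-admissible matrices onto the set $\{\Gamma:K^{1/2}\Gamma K^{1/2}\prec I\}$, and it fixes $0$. Indeed, its inverse is $\Gamma\mapsto\Gamma(I-K\Gamma)^{-1}$, both domains are convex, and both derivatives are congruences.

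**(ii)** Let $W\succeq0$ and let $\Delta$ be $(K+W)$-admissible. Direct multiplication gives

$$f(K+W,\Delta)-f(K,\Delta)=f(W,\Gamma_K(\Delta)),\qquad \Gamma_{K+W}(\Delta)=\Gamma_W(\Gamma_K(\Delta)).$$

Suppose that $\Gamma_K(\tilde\Delta)=\Gamma_K(\Delta)+\Psi$, where $\Psi\succeq0$ and $\Psi W=0$. It follows that $\tilde\Delta$ and $\Delta$ have the same increment $f(K+W,\cdot)-f(K,\cdot)$, and that $\Gamma_{K+W}(\tilde\Delta)=\Gamma_{K+W}(\Delta)+\Psi$.

**(iii)** If $\Delta'\succeq0$, $0<\theta\le1$ and $\Gamma_K(\Delta)=\theta\,\Gamma_K(\Delta')$, then for every $U$,

$$\theta F(\Delta'|U)-F(\Delta|U)\le\theta f(K,\Delta')-f(K,\Delta).$$

To see this, assume $\Delta'\succ0$; the general case follows by continuity, using (P1) and (P2). Then $K+\Delta^{-1}=\theta^{-1}(K+\Delta'^{-1})$. Let $Y$ and $Y'$ be $X$ plus Gaussian noises of covariances $\Delta^{-1}$ and $\Delta'^{-1}$. We can write

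$$\sqrt\theta\,Y=\sqrt\theta\,Y'+\sqrt{1-\theta}\,N'',\qquad N''\sim\mathcal N(0,K+\Delta'^{-1}).$$

Lieb's form of the entropy power inequality [19] states that $h(\sqrt\theta\,V+\sqrt{1-\theta}\,V')\ge\theta h(V)+(1-\theta)h(V')$ for independent random vectors $V,V'$. Apply it to the $n$-letter vectors, conditionally on $U$. It bounds $h(Y^n|U)-\theta h(Y'^n|U)$ below by a constant, and i.i.d. $\mathcal N(0,K)$ inputs attain that constant. This proves (iii).

Now put $\Xi=e(Q)\succ0$ and $\Delta_l=A_{k_l}-B$. By (5), the right side of (8) equals

$$\max_{\Xi\succeq\Xi_0\succeq\dots\succeq\Xi_p=0}\ \sum_l\nu_l\big[f(\Xi_{l-1},\Delta_l)-f(\Xi_l,\Delta_l)\big].\tag{17}$$

All matrices here are admissible because $\Xi\prec B^{-1}$. Fix a maximizer and set $\theta_l=\nu_{l+1}/\nu_l$. The constraints are linear matrix inequalities with a strictly feasible point. The Karush–Kuhn–Tucker conditions therefore give $\Psi_0,\dots,\Psi_p\succeq0$ such that

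$$\begin{gathered}\Psi_0(\Xi-\Xi_0)=0,\qquad \Psi_l(\Xi_{l-1}-\Xi_l)=0\quad(1\le l\le p),\\ \Gamma_{\Xi_0}(\Delta_1)+\Psi_1=\Psi_0,\\ \Gamma_{\Xi_l}(\Delta_l)+\Psi_l=\theta_l\big[\Gamma_{\Xi_l}(\Delta_{l+1})+\Psi_{l+1}\big]\quad(1\le l<p).\end{gathered}$$

Define $\tilde\Delta_l\succeq\Delta_l$, backward from $l=p$, by

$$\Gamma_{\Xi_l}(\tilde\Delta_l)=\Gamma_{\Xi_l}(\Delta_l)+\Psi_l .$$

For $l=p$ this reads $\tilde\Delta_p=\Delta_p+\Psi_p$. For $l<p$, (ii) shows that the right side equals $\theta_l\Gamma_{\Xi_l}(\tilde\Delta_{l+1})$. This matrix lies in the range of $\Gamma_{\Xi_l}$ by (i), so the definition is valid. We obtain

$$\Gamma_{\Xi_0}(\tilde\Delta_1)=\Psi_0\succeq0,\qquad \Gamma_{\Xi_l}(\tilde\Delta_l)=\theta_l\,\Gamma_{\Xi_l}(\tilde\Delta_{l+1}).$$

By (i) and induction, every $\tilde\Delta_l$ is PSD. The left side of (8) can be rearranged as

$$\nu_1F(\tilde\Delta_1|U_0)+\sum_{l<p}\nu_l\big[\theta_lF(\tilde\Delta_{l+1}|U_l)-F(\tilde\Delta_l|U_l)\big]-\nu_pF(\tilde\Delta_p|U_p).$$

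By (P2), (ii) and $\Psi_0(\Xi-\Xi_0)=0$, we have $F(\tilde\Delta_1|U_0)\le f(\Xi,\tilde\Delta_1)=f(\Xi_0,\tilde\Delta_1)$. The middle terms are bounded by (iii) with $K=\Xi_l$, and the last term is nonpositive. The total is thus at most

$$\sum_l\nu_l\big[f(\Xi_{l-1},\tilde\Delta_l)-f(\Xi_l,\tilde\Delta_l)\big].$$

By (ii), this equals (17). ∎

## VII. Summary and Concluding Remarks

Layered Gaussian DPC attains the secrecy-capacity region of every MIMO BC with two untrusted receivers and any number of trusted ones. A single matrix, determined by the adversary's MMSE, governs the tradeoff between the two classes. With three untrusted receivers, one confidential message is enough to defeat every fixed-letter version of the formula. With private messages alone, the single-letter formula is tight for any number of receivers [1].

The better codes in Theorem 2 are still Gaussian, and the theorem does not identify the capacity region for $u\ge3$. Whether the closure of $\bigcup_L\mathcal G_L(S)$ is that region when $R_0=0$ remains open. So does the variant in which arbitrary trusted receivers must also decode $M_0$.

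## Appendix A: Proof of Bound 1

We use Costa's precoder [20] within the binning framework of [21]. Working in the range of $S$, assume $S\succ0$.

*1) Layers.* Fix chains as in (3) and (4). Write $X$ as a sum of independent Gaussian layers $V_\ell$, in the following order:

1. a common layer of covariance $S-K_0$;
2. the untrusted layers, of covariances $K_{l-1}-K_l$;
3. an idle layer of covariance $K_u-Q_0$;
4. the trusted layers, of covariances $Q_{l-1}-Q_l$.

Layers of rate zero are also treated as idle. Set $U_\ell=V_\ell$ for the common and idle layers. For a layer addressed to receiver $k$, set

$$U_\ell=V_\ell+\alpha_\ell G_k\sum_{j<\ell}V_j,$$

where $\alpha_\ell$ is the linear MMSE filter for estimating $V_\ell$ from $G_k\sum_{j\ge\ell}V_j+N_k$. Then

$$U_\ell-\alpha_\ell Y_k\ \text{ is independent of }(Y_k,V_{<\ell}).\tag{18}$$

The tuples $U_{<\ell}$ and $V_{<\ell}$ determine each other. Also $I(U_\ell;U_{<\ell})<\infty$, because $\alpha_\ell$ maps into the support of $V_\ell$. Hence (18) gives

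$$I(U_\ell;Y_k)-I(U_\ell;U_{<\ell})=I(V_\ell;Y_k|V_{<\ell}).$$

Assign side information $O_\ell$ to each layer as follows:

- for a trusted layer, $O_\ell=Z$;
- for a confidential layer of an untrusted receiver $k$, $O_\ell$ consists of $Y_{3-k}$ and the auxiliary of receiver $3-k$, if its layer is not idle;
- otherwise, $O_\ell$ is constant.

In the second case, if the auxiliary of receiver $3-k$ belongs to a later layer, then (18) shows that it adds no information about $V_{\le\ell}$ beyond $Y_{3-k}$. Thus in every case

$$I(U_\ell;Y_k)-I(U_\ell;U_{<\ell},O_\ell)\tag{19}$$

equals the corresponding rate in (3) or (4).

Convex combinations with rational weights are realized on a super-letter of independent channel uses. Each use has its own layers, except that the common layers are merged into one. The layers are still ordered by the four types above, and $O_\ell$ includes the relevant variables from all uses. Other weights follow by closure.

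*2) Binning.* We use two standard facts about independent uniform binning of $\hat U^n$ at rate $r$, for i.i.d. pairs $(\hat U,O)$ with $\hat U$ finite-valued [21].

- If $r>H(\hat U|O)$, then $\hat U^n$ is recoverable from its bin and $O^n$ with vanishing error probability.
- If $r<H(\hat U|O)$, then the bin is uniform and independent of $O^n$, up to an exponentially small expected total variation distance.

Both hold for arbitrary $O$. In particular, the second follows from the usual second-moment bound, after discarding the exponentially unlikely event that $-\frac1n\log p(\hat U^n|O^n)$ falls below a fixed number between $r$ and $H(\hat U|O)$.

Scale all layer covariances by a factor slightly below 1. For each non-idle layer, let $\hat U_\ell$ be a finite quantization of $U_\ell$. Draw all variables i.i.d., and bin $\hat U_\ell^n$ into a message part of rate $R_\ell$ and an index $C_\ell$ of rate $R'_\ell$. Choose

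$$R_\ell'>H(\hat U_\ell|Y_k)\ \text{ for each destination }k,\qquad R_\ell+R_\ell'<H(\hat U_\ell|U_{<\ell},O_\ell).$$

As the quantization is refined, this permits any $R_\ell$ below the minimum of (19) over the destinations.

Let $C=(C_\ell)$. Applying the second fact layer by layer gives the following, up to exponentially small total variation distance.

- All message parts and indices are jointly uniform.
- The trusted message parts and indices are independent of $Z^n$ and the earlier types of layers, taken jointly. By (1), the same holds with any untrusted output in place of $Z^n$.
- If $s_k=1$, then $M_k$ and its indices are independent of $Y_{3-k}^n$, the common layer and the non-idle auxiliaries of receiver $3-k$, taken jointly.

Hence $M_{\mathcal T}$ is nearly independent of $(Z^n,C)$, and each confidential $M_k$ is nearly independent of $(Y^n_{3-k},C)$.

*3) The code.* Draw the messages and $C$ uniformly, with $C$ known to all parties. The encoder samples $X^n$ from its conditional law given them. It sends zero if the empirical covariance is not $\preceq S$, which is an exponentially unlikely event. The resulting joint law is exponentially close to the i.i.d. one. Each receiver therefore recovers its layers, and so its messages, with high probability.

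By averaging, we can fix the binning and $C$ so that the error probability vanishes and the secrecy distances remain exponentially small. The message sets have size $e^{O(n)}$, so continuity of conditional entropy shows that the unnormalized leakages vanish. Letting the scaling factor tend to 1 completes the proof. ∎

## Appendix B: Proof of Lemma 1

Gleason's theorem [22] states that, for $N\ge3$, a nonnegative function on the unit sphere of $\mathbb R^N$ with the same sum over every orthonormal basis is a quadratic form. If the function is integer-valued, then it is constant by continuity, and its sum is a multiple of $N$. Since $0<L<N$, no function from the lines of $\mathbb R^N$ to $\{0,\dots,L\}$ sums to $L$ over every orthonormal basis.

By compactness of the product space of all such functions, some finite family of $\beta$ bases already admits none. This is the standard route from Gleason's theorem to a Kochen–Specker set.

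List the vectors of these bases, with repetitions, as $x_1,\dots,x_m$, where $m=\beta N$. Let $\mathrm{Adj}_{ij}=1$ if $x_i\perp x_j$, and $\mathrm{Adj}_{ij}=0$ otherwise. Put $\Theta=I+\mathrm{Adj}/m\succ0$. The constraint $D\preceq\Theta^{-1}\otimes I$ is equivalent to

$$D^{1/2}(\Theta\otimes I)D^{1/2}\preceq I.\tag{20}$$

In particular, it implies $D\preceq I$, so $h(D)\le\eta\,\mathrm{tr}D$.

For $d=N$, take $D_i^\star=x_ix_i^\top$. The left side of (20) then equals $D^\star$, so $D^\star\in\mathcal D_N$ and $h(D^\star)=\eta\beta N$. We set $c=\eta\beta$.

For $d=L$, let $D^{(\eta)}$ maximize $h$. Since $h(D^{(\eta)})\ge h(0)=0$, every limit point $D$ as $\eta\to0$ satisfies $\mathrm{tr}(D-D^2)=0$. Thus $D$ is a projection. By (20), $D(\mathrm{Adj}\otimes I)D\preceq0$. This matrix has zero trace, so it vanishes. Therefore

$$D_iD_j=0\qquad\text{whenever }x_i\perp x_j.$$

The ranks of the $D_i$ thus sum to at most $L$ over each basis. Suppose that they sum to $L$ over every basis, so that the $D_i$ of each basis sum to $I$. If $x_i=\pm x_j$, then $D_i$ is orthogonal to the projections of all other vectors in the basis of $x_j$. Hence $D_i\preceq D_j$, and by symmetry $D_i=D_j$. The rank is then a function of the line that sums to $L$ over every basis in the family, which is impossible.

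So every limit point has $\mathrm{tr}D\le\beta L-1$. For small $\eta$, it follows that

$$h(D^{(\eta)})\le\eta\,\mathrm{tr}D^{(\eta)}<\eta\beta L=cL .\qquad∎$$
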